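\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The eigenvalue and the width of mean convex balls]
{The first Dirichlet eigenvalue and the width of mean convex geodesic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Xu proved that, for a geodesic ball of radius $R$ with non-negative Ricci
curvature and mean convex boundary, the gap $\lambda_1R^2-\pi^2/16$ dominates a
power of the normalized width. We give a short elementary proof, which yields
every positive power with an explicit constant. The point is that the inscribed
radius of such a ball equals $R$, so that $\lambda_1R^2\geq \pi^2/4$.
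\\[3mm]
Mathematics Subject Classification: 53C20, 58C40, 58J50.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a compact Riemannian manifold $\Omega$ has $Rc\geq 0$ and non-empty mean
convex boundary, then its first Dirichlet eigenvalue satisfies
\begin{align}
\lambda_1(\Omega)\cdot \mathrm{IR}(\Omega)^2\geq \frac{\pi^2}{4},
\qquad \text{where}\quad
\mathrm{IR}(\Omega)=\sup_{x\in\Omega}d(x,\partial\Omega). \label{eq inradius}
\end{align}
This goes back to Hersch \cite{Hersch} for convex planar domains, and to Li-Yau
\cite{LY} and Kasue \cite{Kasue} for manifolds. For a geodesic ball $B_p(R)$, the
triangle inequality gives $\mathrm{IR}\leq 2R$, and (\ref{eq inradius}) turns into
$\lambda_1R^2\geq \pi^2/16$.

Wang, Xu and Zhou \cite{WXZ} showed that $\lambda_1R^2>\pi^2/16$ for all balls in
complete non-compact manifolds with $Rc\geq0$, with no assumption on the
boundary. In that class the constant is approached by thin tubes, and they asked
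whether a ball which nearly attains it must have small width. The width is
\begin{align}
\mathcal{W}(\Omega)=\inf_{f\in\mathrm{Lip}(\Omega)}\ \sup_{t\in\mathbb{R}}\
\mathrm{diam}\big(f^{-1}(t)\big). \nonumber
\end{align}

For $n$-dimensional balls with $Rc\geq 0$ and mean convex boundary, Xu
\cite[Theorem 1.2]{Xu} proved that there is $C(n)>0$ such that
\begin{align}
\lambda_1(B_p(R))\cdot R^2-\frac{\pi^2}{16}\geq
C(n)\Big(\frac{\mathcal{W}(B_p(R))}{R}\Big)^{\alpha_n},
\qquad \alpha_n=\frac{4(2n+1)(8n+15)}{n+2}. \label{eq Xu}
\end{align}
His proof develops a quantitative form of the almost splitting theory of
Cheeger-Colding \cite{CC}, and he asked whether the power can be lowered to $2$.

As in \cite{Xu}, \emph{mean convex} means that $\partial B_p(R)$ is a (non-empty,
smooth) hypersurface whose mean curvature $H$, with respect to the outward unit
normal $\nu$, is non-negative. Under the same hypotheses we prove the following.

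\begin{theorem}\label{thm main}
Let $B_p(R)$ be a geodesic ball in a complete Riemannian manifold $(M^n,g)$.
Assume that $Rc\geq0$ on $B_p(R)$ and that $\partial B_p(R)$ is mean convex. Then
\begin{align}
\lambda_1(B_p(R))\cdot R^2\geq\frac{\pi^2}{4}, \label{eq eigen}
\end{align}
and for every $\alpha>0$,
\begin{align}
\lambda_1(B_p(R))\cdot R^2-\frac{\pi^2}{16}\geq
\frac{3\pi^2}{16}\Big(\frac{\mathcal{W}(B_p(R))}{2R}\Big)^{\alpha}.
\label{eq width}
\end{align}
\end{theorem}

The choice $\alpha=\alpha_n$ is (\ref{eq Xu}), with
$C(n)=3\pi^2\, 2^{-4-\alpha_n}$. The choice $\alpha=2$ gives the power asked for in
\cite{Xu}, with the constant $3\pi^2/64$ in all dimensions.

\begin{remark}\label{rem scope}
The proof is short because the case of a small gap, to which the analysis in
\cite{Xu} is devoted, never occurs under these hypotheses. The sharp constant for
mean convex balls is $\pi^2/4$ rather than $\pi^2/16$ (see Remark
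\ref{rem sharp}). In particular, the nearly extremal tubes of \cite{WXZ} do not
have mean convex boundary. The width problem for arbitrary balls in non-compact
manifolds, which \cite{Xu} leaves for future work, is not treated here.
\end{remark}

The proof has two parts. In Section \ref{sec distance} we show that the distance
to the boundary is $R-d(p,\cdot)$, so that $\mathrm{IR}=R$. The closest earlier
work is \cite{Xu} itself. The proof of Lemma 2.4 there notes that the segments
from a nearest boundary point to $x$ and to $p$ lie on one geodesic. Remark 2.2
there even writes down the formula for the distance, without proof, although the
rest of that paper lets this distance range up to $2R$. We add that the segment to
$x$ cannot run past $p$, by the classical argument that a point with two nearest
boundary points is a cut point, and we draw the consequence for the eigenvalue.

Once $\mathrm{IR}=R$ is known, (\ref{eq eigen}) is a case of (\ref{eq inradius}).
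To be self-contained, we prove it directly in Section \ref{sec width}, by Barta's
method \cite{Barta} with a radial test function, as in Cheng's comparison theorem
and its extension by Bessa-Montenegro \cite{BM}. This completes the proof of
Theorem \ref{thm main}.

Appendix \ref{sec weak} is not needed for that proof. It shows that nothing hinges
on assuming a smooth boundary: the theorem remains true when mean convexity is
understood in the barrier sense or in the sense of distributions.

\section{The distance to the boundary of a geodesic ball}\label{sec distance}

From now on we write
\begin{align}
B=B_p(R),\qquad r(x)=d(p,x),\qquad \rho(x)=d(x,\partial B), \nonumber
\end{align}
and a \emph{segment} is a minimizing geodesic of unit speed. We assume $n\geq2$.
(If $n=1$, then $B$ is an interval of length $2R$ and width $0$, and Theorem
\ref{thm main} is clear.)

\begin{prop}\label{prop distance}
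If $\partial B$ is a smooth hypersurface, then $\rho=R-r$ on $B$. Moreover, each
$x\in B\setminus\{p\}$ is an interior point of a segment from $p$ to
$\partial B$, and $r$ is smooth on $B\setminus\{p\}$.
\end{prop}

\begin{proof}
\textbf{Step (1)}. Let $x\in B$, and let $y\in\partial B$ be a nearest boundary
point to $x$. Since $r\equiv R$ on $\partial B$, the point $y$ is also a nearest
boundary point to $p$. By the first variation formula, a segment from $y$ to $x$
and a segment from $y$ to $p$ both have initial vector $-\nu(y)$. So there is one
geodesic $\gamma$, minimizing on $[0,\max\{\rho(x),R\}]$, with
\begin{align}
\gamma(0)=y,\qquad \gamma(\rho(x))=x,\qquad \gamma(R)=p. \label{eq one geodesic}
\end{align}

\textbf{Step (2)}. Suppose that $\rho(x)>R$. Since $n\geq2$, there is a point
$z\in\partial B$ other than $y$. Follow a segment from $z$ to $p$, and then follow
$\gamma$ from $p$ to $x$. This path has length
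\begin{align}
R+(\rho(x)-R)=\rho(x)\leq d(z,x), \nonumber
\end{align}
so it is minimizing, and hence is a smooth geodesic. It agrees with $\gamma$ on
the interval $[R,\rho(x)]$, and therefore on all of $[0,\rho(x)]$. This gives
$z=y$, a contradiction.

Thus $\rho(x)\leq R$. By (\ref{eq one geodesic}), $x$ lies on the segment
$\gamma|_{[0,R]}$ and $r(x)=R-\rho(x)$. If $x\neq p$, then $x$ is an interior point
of this segment. So $x$ is not in the cut locus of $p$, and $r$ is smooth near $x$.
\end{proof}

\section{The eigenvalue estimate and the width}\label{sec width}

\begin{lemma}\label{lem subharmonic}
Under the hypotheses of Theorem \ref{thm main}, we have $\Delta r\geq0$ on
$B\setminus\{p\}$.
\end{lemma}

\begin{proof}
Since $|\nabla r|=1$, the Bochner formula gives
\begin{align}
\langle\nabla r,\nabla\Delta r\rangle=-|\nabla^2r|^2-Rc(\nabla r,\nabla r)\leq0.
\label{eq Bochner}
\end{align}
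Given $x\in B\setminus\{p\}$, Proposition \ref{prop distance} provides a segment
from $p$ through $x$ to some $y\in\partial B$. By (\ref{eq Bochner}), $\Delta r$ is
non-increasing along it. In a collar of $\partial B$, the function $\rho$ is smooth
up to the boundary, where $\Delta\rho=-H$. Hence $\Delta r=-\Delta\rho$ tends to
$H(y)$ at the end of the segment, and $\Delta r(x)\geq H(y)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
\textbf{Step (1)}. Put $k=\frac{\pi}{2R}$ and $\psi=\cos(kr)$. Then $\psi$ is
positive and smooth on $B$; near $p$ it is a smooth function of $r^2$. By Lemma
\ref{lem subharmonic},
\begin{align}
\Delta\psi=-k^2\psi-k\sin(kr)\,\Delta r\leq-k^2\psi \nonumber
\end{align}
on $B\setminus\{p\}$, and $\Delta\psi\leq -k^2\psi$ holds at $p$ by continuity. For
$f\in C_c^\infty(B)$, integration by parts gives
\begin{align}
0\leq\int_B\Big|\nabla f-\frac{f}{\psi}\nabla\psi\Big|^2
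=\int_B|\nabla f|^2+\int_B\frac{f^2}{\psi}\Delta\psi
\leq\int_B|\nabla f|^2-k^2\int_Bf^2. \nonumber
\end{align}
Therefore $\lambda_1(B)\geq k^2$, which is (\ref{eq eigen}).

\textbf{Step (2)}. Any two points of $B$ are joined inside $B$, through $p$, by a
path of length less than $2R$. So $\mathcal{W}(B)\leq\mathrm{diam}(B)\leq2R$,
whether distances are measured in $M$ or in $B$. For every $\alpha>0$ we get
\begin{align}
\lambda_1(B)\cdot R^2-\frac{\pi^2}{16}\geq\frac{3\pi^2}{16}
\geq\frac{3\pi^2}{16}\Big(\frac{\mathcal{W}(B)}{2R}\Big)^\alpha, \nonumber
\end{align}
which is (\ref{eq width}).
\end{proof}

\begin{remark}\label{rem sharp}
The constant in (\ref{eq eigen}) is sharp. On $\mathbb{R}^n$ take the metric
$dr^2+h(r)^2g_{\mathbb{S}^{n-1}}$ with $h(r)=a\tanh(r/a)$, and let $p$ be the
origin. Since $h''\leq0$ and $0<h'\leq1$, the sectional curvature is non-negative
and $\partial B$ is mean convex. The test function $\cos(kr)$ gives
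\begin{align}
\lambda_1(B)\leq k^2\cdot
\frac{\int_0^R\sin^2(kr)\tanh^{n-1}(r/a)\,dr}
{\int_0^R\cos^2(kr)\tanh^{n-1}(r/a)\,dr}
\longrightarrow k^2\qquad\text{as } a\to0. \nonumber
\end{align}
\end{remark}

\appendix
\section{Balls whose boundary is not assumed smooth}\label{sec weak}

In this appendix $B=B_p(R)$ is any geodesic ball with $\partial B\neq\emptyset$ in
a complete manifold of dimension $n\geq2$.

\begin{definition}
A \emph{barrier} at $y\in\partial B$ is a smooth function $\phi$, defined near $y$,
with $\phi(y)=0$, $\nabla\phi(y)\neq0$ and $\{\phi>0\}\subseteq B$. The outward mean
curvature of $\{\phi=0\}$ at $y$ is
\begin{align}
H_\phi=-\mathrm{div}\Big(\frac{\nabla\phi}{|\nabla\phi|}\Big)(y)
=-\frac{\mathrm{tr}_{(\nabla\phi)^\perp}\nabla^2\phi}{|\nabla\phi|}(y). \nonumber
\end{align}
\end{definition}

\begin{theorem}\label{thm weak}
Assume that $Rc\geq0$ on $B$ and that one of the following holds:
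\begin{enumerate}
\item[(a)] $H_\phi\geq0$ for every barrier $\phi$ at every point of $\partial B$;
\item[(b)] $\Delta\rho\leq0$ on $B$ in the sense of distributions.
\end{enumerate}
Then (\ref{eq eigen}) and (\ref{eq width}) hold.
\end{theorem}

Condition (b) is the form in which mean convexity enters the estimates of
\cite{Xu}; see Remark 2.2 there. The test function in Step (2) below is a standard
device from the theory of viscosity solutions.

\begin{proof}
It suffices to recover the conclusions of Proposition \ref{prop distance} and Lemma
\ref{lem subharmonic}, since the proof of Theorem \ref{thm main} uses nothing else.

\textbf{Step (1)}. We show that (b) implies (a). Suppose that $\phi$ is a barrier
at $y$ with $H_\phi<0$. Let $\sigma$ be the signed distance to $\{\phi=0\}$,
positive where $\phi>0$. Near $y$ it is smooth and $\Delta\sigma>0$, because
$\Delta\sigma(y)=-H_\phi$. On $\{\phi>0\}$ near $y$ we have $\rho\geq\sigma$, with
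equality along the normal geodesic from $y$. So the superharmonic function
$\rho-\sigma$ has an interior minimum $0$, and it vanishes on an open set by the
strong minimum principle. There $\Delta\rho=\Delta\sigma>0$, contrary to (b). From
now on we assume (a).

\textbf{Step (2)}. Call a unit vector $v$ at $y\in\partial B$ \emph{inner} if the
open ball of radius $s$ about $\exp_y(sv)$ lies in $B$ for all small $s>0$. We claim
that any two inner vectors $v,w$ at $y$ satisfy $v=\pm w$.

For small $s$, the function $\phi_v=s-d(\exp_y(sv),\cdot)$ is a barrier at $y$ with
gradient $v$ there. Define $\phi_w$ likewise. If $v\neq\pm w$, put
\begin{align}
\phi=\phi_v+\phi_w+K(\phi_v-\phi_w)^2,\qquad K>0. \nonumber
\end{align}
Near $y$ we have $K|\phi_v-\phi_w|\leq1$, so $\phi\leq2\max\{\phi_v,\phi_w\}$. Thus
$\phi$ is a barrier, with $\nabla\phi(y)=v+w$. Since $v-w$ is orthogonal to $v+w$,
\begin{align}
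H_\phi=H_{\phi_v+\phi_w}-2K\frac{|v-w|^2}{|v+w|}. \nonumber
\end{align}
This is negative for large $K$, and the claim follows from (a).

In particular $\partial B$ has more than one point. Otherwise $B$ would contain a
punctured neighborhood of that point, and every unit vector there would be inner.

\textbf{Step (3)}. Let $x\in B$, let $y$ be a nearest boundary point, and let $v$ be
the initial vector of a segment from $y$ to $x$. Let $S$ be the compact set of
initial vectors of segments from $y$ to $p$. The balls $B_x(\rho(x))$ and $B_p(R)$
lie in $B$, so $v$ and all $w\in S$ are inner by the triangle inequality. We have
$r(\exp_y(tv))<R=r(y)$ for small $t>0$. Hence the first variation formula for the
distance function gives
\begin{align}
0\geq\frac{d}{dt}\Big|_{t=0^+}r(\exp_y(tv))=-\max_{w\in S}\langle v,w\rangle.
\nonumber
\end{align}
Some $w\in S$ therefore has $\langle v,w\rangle\geq0$, and $w=v$ by Step (2). This is
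(\ref{eq one geodesic}). As $\partial B$ has a second point, Step (2) in the proof of
Proposition \ref{prop distance} applies unchanged, and all conclusions of that
proposition hold.

\textbf{Step (4)}. Let $x\in B\setminus\{p\}$, and let $c:[0,R]\to\overline{B}$ be a
segment from $p$ through $x$ to $y\in\partial B$. For $0<\tau<r(x)$, the function
$r_\tau=d(c(\tau),\cdot)$ is smooth near $c((\tau,R])$, because $c(\tau)$ is an
interior point of $c$. The function $R-\tau-r_\tau$ is a barrier at $y$, so (a) gives
$\Delta r_\tau(y)\geq0$. Applying (\ref{eq Bochner}) to $r_\tau$ along $c$, we get
$\Delta r_\tau(x)\geq0$. Since $x$ is not in the cut locus of $p$, the function
$d(\cdot,\cdot)$ is smooth near $(p,x)$. Letting $\tau\to0$ gives $\Delta r(x)\geq0$.
\end{proof}

\begin{remark}
Mean convexity cannot be weakened further to $H\geq0$ on the smooth part of
$\partial B$, since (\ref{eq Xu}) itself then fails. In the flat torus
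$\mathbb{R}^2/(2\mathbb{Z})^2$ with $1<R<\sqrt2$, the boundary of $B_0(R)$ consists
of four arcs of curvature $1/R$. As $R\to\sqrt2$, the complement of the ball shrinks
to a point, which has zero capacity, and so $\lambda_1(B_0(R))\to0$.
\end{remark}

\end{document}
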